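\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Ultralimits of Sobolev maps via Fatou's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cakovi\'c and Soultanis: Haj\l asz--Sobolev maps $f_i:X_i\to Y_i$ with locally bounded energies, defined on a precompact sequence of pointed metric measure spaces, have a Sobolev ultralimit and converge to it in the pointed measured Gromov sense along the ultrafilter.

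As the gradient of the limit we take the $\Gamma$-limit of the gradients. The energy estimate and the convergence then both follow from one version of Fatou's lemma. The argument needs no subsequences, no duality and no reduction to Lipschitz maps, and it applies to every exponent $0<p\le\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov--Hausdorff convergence \cite{Gromov81} and its measure theoretic relatives, such as \emph{pointed measured Gromov} (pmG) convergence \cite{GMS15,Bate22}, produce limit spaces under compactness assumptions. Ultralimits \cite{vdDW84} need no such assumptions, and they act on mappings too: pointed $L$-Lipschitz maps $f_i$ have the ultralimit
\begin{align}\label{eq:lip}
[x_i]_\omega\mapsto [f_i(x_i)]_\omega .
\end{align}
For Sobolev maps, the right hand side of \eqref{eq:lip} may depend on the representing sequence $(x_i)$, or fail to be defined.

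On a bounded Lipschitz domain in $\R^n$, Guo and Wenger \cite{GW20} obtained a Sobolev ultralimit after passing to a subsequence. Ikonen and Wenger \cite{IW26} constructed one for the full sequence, and used it to prove the stability of Dehn functions. Cakovi\'c and Soultanis \cite{CS26} then allowed the domains to vary. They also introduced a pmG-distance between mappings and proved that the sequence converges to its ultralimit in this distance, with no compactness assumption on the targets. This theorem supplies the compactness in their study of tangents of Banach space valued maps. In this note we give a short, self-contained proof of it. We do not revisit the applications to tangents.

\subsection{The ultralimit theorem}
Let $(X,\mu)$ be a metric measure space, $Y$ a complete metric space and $0<p\le\infty$. A Borel function $g:X\to[0,\infty]$ in $L^p_{loc}(\mu)$ is a \emph{Haj\l asz gradient} \cite{Haj96} of a Borel map $f:X\to Y$ if
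\begin{align}\label{eq:haj}
d(f(x),f(x'))\le d(x,x')[g(x)+g(x')]\quad\text{for all }x,x'\in\{g<\infty\}.
\end{align}
Here, following \cite[Section 2.4]{CS26}, the usual exceptional null set has been absorbed into $\{g=\infty\}$, and $L^p_{loc}$ refers to integrability on all balls. Maps with such a gradient form the \emph{Haj\l asz--Sobolev} class $M^{1,p}_{loc}(X,Y)$. If $p=\infty$, then $\int_Bg^p\ud\mu$ is to be read as the essential supremum of $g$ on $B$.

We fix a non-principal ultrafilter $\omega$ on $\N$, and write $\XX$ for the pointed metric measure spaces with the pmG-distance. For $p>1$ the following is \cite[Theorem 1.1]{CS26}, except that (iv) is stated there for almost every $x\in\{g_\omega<\lambda\}$.

\begin{theorem}\label{thm:main}
Let $0<p\le\infty$, and let $(X_i,\mu_i,\bar x_i)$ be a precompact sequence in $\XX$ whose $\omega$-limit in $\XX$ is $(X_\omega,\mu_\omega,\bar x_\omega)$. Let $(Y_i,\bar y_i)$ be complete pointed metric spaces with ultralimit $(Y_\omega,\bar y_\omega)$. Let $f_i\in M^{1,p}_{loc}(X_i,Y_i)$ be pointed maps with Haj\l asz gradients $g_i$ such that
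\begin{align}\label{eq:energy}
\sup_i g_i(\bar x_i)<\infty\qquad\text{and}\qquad \sup_i\int_{B(\bar x_i,R)}g_i^p\ud\mu_i<\infty\quad\text{for all }R>0.
\end{align}
Then there are pointed isometric embeddings $\iota_i:X_i\to(W,w)$, $i\in\N\cup\{\omega\}$, with $\lim_\omega\iota_{i*}\mu_i=\iota_{\omega*}\mu_\omega$. For every choice of such embeddings there are a pointed map $f_\omega\in M^{1,p}_{loc}(X_\omega,Y_\omega)$ and a function $g_\omega\in L^p_{loc}(\mu_\omega)$ with the following properties.
\begin{itemize}
\item[(i)] $g_\omega$ is a Haj\l asz gradient of $f_\omega$.
\item[(ii)] $\displaystyle\int_{B(\bar x_\omega,R)}g_\omega^p\ud\mu_\omega\le\lim_\omega\int_{B(\bar x_i,R)}g_i^p\ud\mu_i$ for every $R>0$.
\item[(iii)] $\lim_\omega d_{pmG}(f_i,f_\omega)=0$.
\item[(iv)] For every $\lambda>0$ and every $x\in X_\omega$,
\[
f_\omega(x)=[f_i(x_i)]_\omega\quad\text{whenever}\quad x_i\in\{g_i\le\lambda\}\ \text{ and }\ \lim_\omega\iota_i(x_i)=\iota_\omega(x).
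\]
Such points $x_i$ exist, for $\omega$-a.e.\ $i$, if $g_\omega(x)<\lambda$.
\end{itemize}
\end{theorem}

The embeddings have to be fixed before $f_\omega$, as they are in the proof in \cite{CS26}. For instance, take the identity map of $[-1,1]$ as a constant sequence, with Lebesgue measure, basepoint $0$ and $\iota_i=\operatorname{id}$. The choices $\iota_\omega=\pm\operatorname{id}$ in (iv) force $f_\omega(x)=\pm x$.

The distance in (iii) is that of \cite[Definition 1.2]{CS26}. It is built from Bate's distance $F$ between measures, recalled in Section \ref{sec:mms}. A \emph{mapping package} is a pointed, measurable, essentially separably valued map from a pointed metric measure space to a complete pointed metric space.

\begin{definition}\label{def:pmG}
For mapping packages $f:(X,\mu,\bar x)\to(Y,\bar y)$ and $f':(X',\mu',\bar x')\to(Y',\bar y')$, put
\[
d_{pmG}(f,f')=\inf F_{(W\times Z,(w,z))}\big((\iota,\kappa\circ f)_*\mu,\ (\iota',\kappa'\circ f')_*\mu'\big).
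\]
The infimum runs over complete pointed spaces $(W,w)$ and $(Z,z)$, pointed isometric embeddings $\iota,\iota'$ of $X,X'$ into $W$, and pointed isometric embeddings $\kappa,\kappa'$ of $Y,Y'$ into $Z$. The product carries the metric $(d_W^2+d_Z^2)^{1/2}$.
\end{definition}

\subsection{The method and earlier work}
In \cite{CS26}, $g_\omega$ is a weak limit of the $g_i$, obtained by $L^p$--$L^q$ duality. The Haj\l asz inequality is recovered by comparing level sets and applying Lusin's theorem. Property (iii) is first proved for equi-Lipschitz maps, using a diagonal subsequence, a chain metric on the union of the targets, and a convergence criterion based on the theorems of Prokhorov and Stone--Weierstrass. The general case is then reached by truncation.

We use a different gradient, namely
\[
g_\omega(x)=\inf\Big\{\lim_\omega g_i(x_i):\ \lim_\omega\iota_i(x_i)=\iota_\omega(x)\Big\}.
\]
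This is De Giorgi's $\Gamma$-limit \cite{DM93}, taken along $\omega$. With this choice, (i) and (iv) are read off from \eqref{eq:haj}, and (ii) is Fatou's lemma for varying measures (Lemma \ref{lem:fatou}). The same lemma, applied to a test function plus a small multiple of $g_i^p$, gives (iii) directly for Sobolev maps. For this the targets need only be glued in pairs, $Y_i$ to $Y_\omega$, which one explicit formula does for every $i$.

The ingredients have precedents. Defining $f_\omega$ by (iv), and gluing the targets along a countable set of anchor points, are ideas of \cite[Theorem 3.4 and Lemma 4.9]{CS26}; related embedding theorems appear in \cite{GW20,IW26}. Our gluing formula is a weighted form of the usual metric attached to a correspondence \cite[Section 7.3]{BBI01}. For ordinary limits, Fatou's lemma with varying measures is found in Serfozo \cite[Lemma 3.2]{Ser82} and in Feinberg, Kasyanov and Zadoianchuk \cite[Theorem 1.1]{FKZ14}, and Honda \cite{Hon15} has a version for Gromov--Hausdorff limits. Ultrafilter statements of a similar kind for sets are \cite[Lemma 2.1]{IW26} and \cite[Lemma 3.3]{CS26}, and the proof of the latter contains the observation on balls used in Lemma \ref{lem:fatou}. Adding a small penalty before applying Fatou's lemma is a known device; see for example \cite[Section 5.2]{GQ26}.

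None of these results is assumed below. Besides basic measure theory we use two textbook facts about metric spaces, both stated in Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ultralimits}
A statement holds for \emph{$\omega$-a.e.\ $i$} if the set of indices where it holds belongs to $\omega$. Every sequence in $[-\infty,\infty]$ has an $\omega$-limit. Since $\omega$-limits ignore the remaining indices, we allow sequences that are defined only for $\omega$-a.e.\ $i$.

The ultralimit $Y_\omega$ of pointed metric spaces $(Y_i,\bar y_i)$ consists of the sequences $y_i\in Y_i$ with $\lim_\omega d(y_i,\bar y_i)<\infty$, modulo distance zero, where
\[
d([y_i]_\omega,[y_i']_\omega)=\lim_\omega d(y_i,y_i').
\]
Its basepoint is $\bar y_\omega=[\bar y_i]_\omega$. Using only bounded sequences gives the same space. The space $Y_\omega$ is always complete \cite[Lemma I.5.53]{BH99}.

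\subsection{Metric measure spaces and their convergence}\label{sec:mms}
A pointed metric measure space is a complete separable metric space with a basepoint and a Borel measure that is finite on balls. Balls $B(x,r)$ are open, and pointed maps send basepoint to basepoint.

Let $\mu,\nu$ be Borel measures, finite on balls, on a pointed metric space $(W,w)$. Following \cite[Definition 2.12]{Bate22}, set
\begin{align*}
F^L_{(W,w)}(\mu,\nu)&=\sup\Big\{\int\varphi\ud\mu-\int\varphi\ud\nu:\ \varphi:W\to[-1,1]\text{ is $L$-Lipschitz},\ \operatorname{spt}\varphi\subset B(w,L)\Big\},\\
F_{(W,w)}(\mu,\nu)&=\inf\big\{\varepsilon\in(0,1/2):\ F^{1/\varepsilon}_{(W,w)}(\mu,\nu)<\varepsilon\big\},
\end{align*}
where the last infimum is $1/2$ if the set is empty. The distance $d_{pmG}$ between two elements of $\XX$ is the infimum of $F_{(W,w)}$ between their measures, over pointed isometric embeddings of both spaces into a common $(W,w)$. The only consequence of precompactness that we need is the existence of $X_\omega$, that is, of a space with $\lim_\omega d_{pmG}(X_i,X_\omega)=0$.

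A \emph{test function} is a bounded Lipschitz function with bounded support. We write $\lim_\omega\mu_i=\mu_\omega$ if
\begin{align}\label{eq:weak}
\lim_\omega\int\varphi\ud\mu_i=\int\varphi\ud\mu_\omega\quad\text{for every test function }\varphi.
\end{align}
This follows from $\lim_\omega F_{(W,w)}(\mu_i,\mu_\omega)=0$, and also from convergence against all bounded continuous functions with bounded support. So Theorem \ref{thm:main} covers either meaning of the hypothesis on the embeddings.

We shall use the standard gluing of metric spaces \cite[Lemma I.5.24]{BH99}. If each space $W_i$ contains an isometric copy of a complete space $A$, then the union of the $W_i$, with the copies of $A$ identified, is a metric space containing every $W_i$ isometrically. The distance between $a\in W_i$ and $b\in W_j$, $i\ne j$, is $\inf_{x\in A}[d(a,x)+d(x,b)]$.

\section{Construction of the ultralimit}\label{sec:construction}

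In this section we prove all of Theorem \ref{thm:main} except (iii). We begin with the embeddings.

\begin{lemma}\label{lem:domain}
If $\lim_\omega d_{pmG}(X_i,X_\omega)=0$, then there are pointed isometric embeddings $\iota_i:X_i\to(W,w)$, $i\in\N\cup\{\omega\}$, with $\lim_\omega F_{(W,w)}(\iota_{i*}\mu_i,\iota_{\omega*}\mu_\omega)=0$.
\end{lemma}

\begin{proof}
Embed $X_i$ and $X_\omega$ in a space $(W_i,w_i)$ so that $F_{(W_i,w_i)}(\mu_i,\mu_\omega)<d_{pmG}(X_i,X_\omega)+2^{-i}$. Glue the $W_i$ along $X_\omega$ to obtain $W$. All basepoints become one point $w$. The functions in the definition of $F^L_{(W,w)}$ restrict to functions of the same kind on $W_i$, so $F_{(W,w)}(\mu_i,\mu_\omega)\le F_{(W_i,w_i)}(\mu_i,\mu_\omega)$.
\end{proof}

From now on we fix any embeddings as in Theorem \ref{thm:main} and drop them from the notation. Thus $X_i\subset W$ and $\bar x_i=w$ for $i\in\N\cup\{\omega\}$, and \eqref{eq:weak} holds. Replacing $W$ by its completion, we may assume that it is complete. Given functions $h_i:X_i\to[0,\infty]$, define
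\begin{align}\label{eq:gamma}
h_\omega(x)=\inf\Big\{\lim_\omega h_i(x_i):\ x_i\in X_i,\ \lim_\omega x_i=x\Big\},\qquad x\in X_\omega,
\end{align}
with $\inf\varnothing=\infty$.

\begin{lemma}[Fatou's lemma along $\omega$]\label{lem:fatou}
If the $h_i$ are Borel, then $h_\omega$ is lower semicontinuous and
\[
\int h_\omega\ud\mu_\omega\le\lim_\omega\int h_i\ud\mu_i .
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of test functions $\varphi\ge0$ on $W$ such that $\varphi|_{X_i}\le h_i$ for $\omega$-a.e.\ $i$. It contains $0$ and is closed under finite maxima. We claim that
\begin{align}\label{eq:sup}
h_\omega=\sup_{\varphi\in\mathcal H}\varphi\quad\text{on }X_\omega.
\end{align}
Each $\varphi\in\mathcal H$ is continuous, so $\varphi\le h_\omega$. Conversely, let $0<s<h_\omega(x)$. If we had $\lim_\omega\dist(x,\{h_i\le s\})=0$, then almost nearest points $x_i\in\{h_i\le s\}$ would give $h_\omega(x)\le s$. Hence there is $r>0$ such that $h_i>s$ on $X_i\cap B(x,r)$ for $\omega$-a.e.\ $i$. The function $s(1-d(x,\cdot)/r)_+$ then lies in $\mathcal H$ and equals $s$ at $x$. This proves \eqref{eq:sup}, and with it the lower semicontinuity.

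As $X_\omega$ is separable, for each rational $q$ countably many of the open sets $\{\varphi>q\}$, $\varphi\in\mathcal H$, cover $\{h_\omega>q\}$. So a countable subfamily suffices in \eqref{eq:sup}. Taking finite maxima, we obtain $\varphi_n\in\mathcal H$ increasing to $h_\omega$ on $X_\omega$. By monotone convergence and \eqref{eq:weak},
\[
\int h_\omega\ud\mu_\omega=\sup_n\int\varphi_n\ud\mu_\omega=\sup_n\lim_\omega\int\varphi_n\ud\mu_i\le\lim_\omega\int h_i\ud\mu_i. \qedhere
\]
\end{proof}

Let $g_\omega$ be given by \eqref{eq:gamma} with $h_i=g_i$. Call a sequence $x_i\in X_i$ \emph{admissible for} $x\in X_\omega$ if
\[
\lim_\omega x_i=x\quad\text{and}\quad\lim_\omega g_i(x_i)<\infty .
\]
Such a sequence exists exactly when $g_\omega(x)<\infty$. Define
\begin{align}\label{eq:def}
f_\omega(x)=\begin{cases}[f_i(x_i)]_\omega&\text{if $(x_i)$ is admissible for $x$},\\ \bar y_\omega&\text{if }g_\omega(x)=\infty.\end{cases}
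\end{align}

\begin{theorem}\label{thm:construction}
Under the assumptions of Theorem \ref{thm:main}, formula \eqref{eq:def} defines a pointed Borel map $f_\omega:X_\omega\to Y_\omega$ with separable image. The pair $f_\omega,g_\omega$ satisfies (i), (ii) and (iv).
\end{theorem}

\begin{proof}
If $(x_i)$ and $(x_i')$ are admissible for $x$ and $x'$, then \eqref{eq:haj} gives
\begin{align}\label{eq:key}
\lim_\omega d(f_i(x_i),f_i(x_i'))\le d(x,x')\Big[\lim_\omega g_i(x_i)+\lim_\omega g_i(x_i')\Big].
\end{align}
By \eqref{eq:energy}, the sequence of basepoints is admissible for $w$. Taking it as $(x_i')$ shows that $[f_i(x_i)]_\omega$ is a point of $Y_\omega$. Taking $x'=x$ shows that this point does not depend on the admissible sequence. So $f_\omega$ is well defined and pointed, and (iv) holds by the definitions of $f_\omega$ and $g_\omega$.

Taking the infimum over both sequences in \eqref{eq:key} gives \eqref{eq:haj} for $f_\omega$ and $g_\omega$. In particular $f_\omega$ is Lipschitz on each of the closed sets $\{g_\omega\le n\}$, and it is constant off their union. Hence it is Borel and has separable image.

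Let $B=B(w,R)$ and $0<q<\infty$. Since $B$ is open, the functions $h_i=g_i^q\chi_B$ satisfy $h_\omega=g_\omega^q$ on $B\cap X_\omega$. Lemma \ref{lem:fatou} yields
\begin{align}\label{eq:lsc}
\int_Bg_\omega^q\ud\mu_\omega\le\lim_\omega\int_Bg_i^q\ud\mu_i .
\end{align}
If $p<\infty$, this is (ii) with $q=p$. If $p=\infty$, note that $m=\lim_\omega\mu_i(B)$ is finite by \eqref{eq:weak}. The right hand side of \eqref{eq:lsc} is at most $m\lim_\omega\|g_i\|_{L^\infty(B,\mu_i)}^q$, and (ii) follows by taking $q$-th roots and letting $q\to\infty$. In both cases $g_\omega\in L^p_{loc}(\mu_\omega)$, which completes the proof of (i).
\end{proof}

\section{Convergence of the mapping packages}\label{sec:convergence}

\subsection{Convergence of integrals}
We first turn Lemma \ref{lem:fatou} into a bounded convergence theorem, in which convergence is required only along admissible sequences. It does not involve the maps $f_i$. Of the $g_i$ it uses only that, for some $0<q<\infty$,
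\begin{align}\label{eq:C}
C(R):=\lim_\omega\int_{B(w,R)}g_i^q\ud\mu_i<\infty\quad\text{for all }R>0.
\end{align}
In Theorem \ref{thm:main} this holds with $q=p$ if $p<\infty$, and with $q=1$ if $p=\infty$.

\begin{lemma}\label{lem:bounded}
Assume \eqref{eq:weak} and \eqref{eq:C}. Let $u_i:X_i\to[-1,1]$ and $u:X_\omega\to[-1,1]$ be Borel functions vanishing outside $B(w,R)$. Suppose that $\lim_\omega u_i(x_i)=u(x)$ whenever $(x_i)$ is admissible for $x\in X_\omega$. Then
\[
\lim_\omega\int u_i\ud\mu_i=\int u\ud\mu_\omega .
\]
\end{lemma}

\begin{proof}
Let $B=B(w,R+1)$. The test function $\eta=(R+1-d(w,\cdot))_+$ dominates $|u_i|$ and $|u|$. For $\delta>0$ consider the non-negative functions
\[
h_i=\eta+u_i+\delta g_i^q\chi_B .
\]
We claim that $h_\omega\ge\eta+u$. Outside $B$ the right hand side is zero. Let $x\in B\cap X_\omega$ and $\lim_\omega x_i=x$. If $(x_i)$ is admissible, then $\lim_\omega h_i(x_i)\ge\eta(x)+u(x)$ by assumption. If it is not, then $\lim_\omega h_i(x_i)=\infty$. This proves the claim.

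Now Lemma \ref{lem:fatou} and \eqref{eq:weak} give
\[
\int(\eta+u)\ud\mu_\omega\le\int\eta\ud\mu_\omega+\lim_\omega\int u_i\ud\mu_i+\delta\,C(R+1).
\]
Cancel the integral of $\eta$ and let $\delta\to0$ to get $\int u\ud\mu_\omega\le\lim_\omega\int u_i\ud\mu_i$. The opposite inequality follows by replacing $u_i,u$ with $-u_i,-u$.
\end{proof}

\subsection{Gluing the targets}
On a separable part of $Y_\omega$, the relation $y=[y_i]_\omega$ can be realized as convergence of distances to zero.

\begin{lemma}\label{lem:target}
Let $S\subset Y_\omega$ be separable. For each $i$ there is a complete pointed space $(Z_i,z_i)$ containing pointed isometric copies of $Y_i$ and $Y_\omega$, such that
\[
\lim_\omega d_{Z_i}(y_i,y)=0\quad\text{whenever }y=[y_i]_\omega\in S.
\]
\end{lemma}

\begin{proof}
Choose points $y^k=[y_i^k]_\omega$, $k\ge0$, whose closure contains $S$, with $y_i^k$ defined for all $i$ and $y_i^0=\bar y_i$. Put
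\[
c_i^k=\max_{0\le l\le k}\big|d(y_i^k,y_i^l)-d(y^k,y^l)\big| .
\]
Then $c_i^0=0$, $\lim_\omega c_i^k=0$ for each $k$, and
\begin{align}\label{eq:dis}
\big|d(y_i^k,y_i^l)-d(y^k,y^l)\big|\le c_i^k+c_i^l\quad\text{for all }i,k,l.
\end{align}
Extend the metrics of $Y_i$ and $Y_\omega$ to a symmetric function $d_i$ on pairs of points of $Y_i\sqcup Y_\omega$ by
\[
d_i(a,b)=\inf_{k\ge0}\big[d(a,y_i^k)+c_i^k+d(y^k,b)\big],\qquad a\in Y_i,\ b\in Y_\omega .
\]
This expression is $1$-Lipschitz in $a$ and in $b$. Moreover, for $a,a'\in Y_i$, $b\in Y_\omega$ and all $k,l$, \eqref{eq:dis} gives
\[
d(a,a')\le\big[d(a,y_i^k)+c_i^k+d(y^k,b)\big]+\big[d(a',y_i^l)+c_i^l+d(y^l,b)\big].
\]
Thus $d(a,a')\le d_i(a,b)+d_i(a',b)$, and the same argument applies with the two spaces exchanged. So $d_i$ is a pseudometric. Let $Z_i$ be the completion of the associated metric space. The basepoints are identified in $Z_i$, because $c_i^0=0$.

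Finally, if $y=[y_i]_\omega\in S$, then for every $k$
\[
\lim_\omega d_i(y_i,y)\le\lim_\omega\big[d(y_i,y_i^k)+c_i^k+d(y^k,y)\big]=2d(y,y^k),
\]
and the infimum of the right hand side over $k$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:domain} and Theorem \ref{thm:construction}, only (iii) is left. Take the spaces $Z_i$ from Lemma \ref{lem:target} with $S=f_\omega(X_\omega)$, and regard both $f_i$ and $f_\omega$ as maps into $Z_i$. By Definition \ref{def:pmG} and the definition of $F$, it suffices to show for each $L>0$ that
\[
D_i:=F^L_{(W\times Z_i,(w,z_i))}\big((\operatorname{id},f_i)_*\mu_i,\ (\operatorname{id},f_\omega)_*\mu_\omega\big)
\]
has $\omega$-limit zero. Choose $L$-Lipschitz functions $\varphi_i:W\times Z_i\to[-1,1]$, supported in $B((w,z_i),L)$, that attain the supremum defining $D_i$ up to $2^{-i}$. Writing
\[
u_i(x)=\varphi_i(x,f_i(x))\quad(x\in X_i),\qquad v_i(x)=\varphi_i(x,f_\omega(x))\quad(x\in X_\omega),
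\]
we have
\begin{align}\label{eq:D}
0\le D_i\le\int u_i\ud\mu_i-\int v_i\ud\mu_\omega+2^{-i}.
\end{align}
Set $u(x)=\lim_\omega v_i(x)$. This function is Borel, because $\lim_\omega\varphi_i$ is $L$-Lipschitz on $W\times Y_\omega$. The functions $u_i$, $v_i$ and $u$ all vanish outside $B(w,L)$. We show that both integrals in \eqref{eq:D} have the $\omega$-limit $\int u\ud\mu_\omega$.

If $(x_i)$ is admissible for $x$, then
\[
|u_i(x_i)-v_i(x)|\le L\big[d(x_i,x)+d_{Z_i}(f_i(x_i),f_\omega(x))\big].
\]
The right hand side has $\omega$-limit zero by \eqref{eq:def} and Lemma \ref{lem:target}. Hence $\lim_\omega u_i(x_i)=u(x)$, and Lemma \ref{lem:bounded} gives $\lim_\omega\int u_i\ud\mu_i=\int u\ud\mu_\omega$.

For the second integral we apply Lemma \ref{lem:bounded} with the constant sequence $(X_\omega,\mu_\omega,g_\omega)$ in place of $(X_i,\mu_i,g_i)$. It satisfies \eqref{eq:weak} trivially and \eqref{eq:C} by \eqref{eq:lsc}. Suppose that $x,x_i\in X_\omega$, $\lim_\omega x_i=x$ and $\lim_\omega g_\omega(x_i)<\infty$. Then $g_\omega(x)<\infty$ by lower semicontinuity, so (i) gives
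\[
|v_i(x_i)-v_i(x)|\le L\,d(x_i,x)\big[1+g_\omega(x_i)+g_\omega(x)\big]\quad\text{for $\omega$-a.e.\ }i.
\]
Hence $\lim_\omega v_i(x_i)=u(x)$, and the lemma gives $\lim_\omega\int v_i\ud\mu_\omega=\int u\ud\mu_\omega$. By \eqref{eq:D} we conclude that $\lim_\omega D_i=0$.
\end{proof}

\end{document}
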